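\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\Large\bf Irreducible Level-One Representations and Vertex Operators of
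$U_q[\widehat{gl(M|N)}]$ for Arbitrary $q$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The free boson realization of $U_q[\widehat{gl(N|N)}]$ at level one is extended
to $gl(M|N)$ in any system of simple roots and to every $q$ with $q^2\ne1$,
roots of unity included. All irreducible constituents of the Fock modules are
found, together with their characters. When $q^2$ has finite order $\ell$, the
Kac--Wakimoto product formula is replaced by a product truncated at $\ell$.
Vertex operators between these irreducible modules of the Chevalley generators
exist if and only if $\gcd(\ell,M-N)=1$, or $M\neq N$ when $q$ is not a root of
unity.
\end{abstract}

\section{Introduction}

Integrable lattice models with a quantum affine symmetry can be analysed by means
of irreducible highest weight modules and the $q$-vertex operators between them
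\cite{Fre92,Jim94}. For the simply laced algebras at generic $q$, the Fock spaces
of Frenkel and Jing \cite{Fre88} are themselves irreducible. For superalgebras a
free boson realization is only a first step. One must still locate the
irreducible modules inside the Fock space, and decide whether the vertex
operators act on them.

Level-one realizations were given by Kimura, Shiraishi and Uchiyama \cite{Kim97}
for $U_q[\widehat{sl(M|N)}]$, $M\ne N$, and by Zhang \cite{Zha98} for
$U_q[\widehat{gl(N|N)}]$ with all simple roots odd. There are versions for
toroidal algebras \cite{Bez19} and, in any system of simple roots, for double
Yangians \cite{Xu26}. Conjectural descriptions of the irreducible modules were
proposed for $sl(2|1)$ in \cite{Kim97}, and for $gl(1|1)$ and $gl(2|2)$ by Yang
and Zhang \cite{Yan99a,Yan99b}. At $q=1$ the level-one modules and their
characters are due to Kac and Wakimoto \cite{Kac01}; for $psl(N|N)$ see
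\cite{Fer24}. For non-super algebras, Chari and Jing \cite{Cha99} proved that the
basic module of Lusztig's form remains irreducible at roots of unity of order
prime to the Coxeter number.

Two questions are thus left open by \cite{Zha98}. The irreducible constituents of
its representation are not determined, and its formulae describe the vertex
operators only on the assumption that they exist. At roots of unity we know of no
earlier result on either question for superalgebras.

We answer both for every $q$ with $q^2\neq 1$, all $M\ge1$, $N\ge0$, and every
system of simple roots. Let $\ell\le\infty$ be the order of $q^2$. After the
inactive fermionic modes are deleted, we determine all submodules of every Fock
module (Theorem \ref{sub}). Such a module has just one irreducible constituent,
up to a shift of degree, and Theorem \ref{char} gives its character. For finite
$\ell$ each bosonic factor $(1-y)^{-1}$ of the Kac--Wakimoto formula becomes
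$1+y+\dots+y^{\ell-1}$. Theorem \ref{vo} gives a necessary and sufficient
condition for the existence of vertex operators. For $M=N$ and generic $q$ the
answer depends on the algebra. They exist between irreducible modules of the full
Drinfeld algebra of \cite{Zha98}, but not between the irreducible modules of its
Chevalley generators. We also prove the conjecture of \cite{Yan99a} and correct
Conjecture 1 of \cite{Yan99b}. Throughout, the algebra is the one defined by
generators and relations at the given $q$. Divided powers are not considered.

Removing Heisenberg exponentials from the currents is the classical method of
\cite{Fre80,Lep84}. At a root of unity it does not apply directly, because the
Cartan generators of degree divisible by $\ell$ act as zero. We bosonize the
fermions separately in each residue class modulo $\ell$, and recover a different
Heisenberg algebra in these degrees.

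Sections II and III fix the algebra and its evaluation modules. The realization
is established in section IV. Section V treats submodules and characters, and
section VI the vertex operators.

\section{Quantum Affine Superalgebra}

Fix $q\in\C^\times$ with $q^2\ne1$ and a value of $\ln q$. Put
$[x]_q=(q^x-q^{-x})/(q-q^{-1})$. Let $\ell\in\{2,3,\dots,\infty\}$ be the order
of $q^2$; for $\ell=\infty$, ``$\ell\mid r$'' means $r=0$. Let $M\ge1$, $N\ge0$
and $n=M+N\ge2$. We call an integer $r$ {\it degenerate} if
\begin{equation}\label{deg}
\ell\nmid r\quad\text{and}\quad \ell\mid (M-N)r .
\end{equation}
Degenerate integers exist exactly when $\ell=\infty$ and $M=N$, or $\ell<\infty$
and $\gcd(\ell,M-N)>1$.

Choose signs $s_1,\dots,s_n$, of which $M$ are $+1$. We call $j$ a positive or a
negative {\it site} according to the sign of $s_j$. Set
$(\ve_j,\ve_{j'})=s_j\delta_{jj'}$, $\alpha_i=\ve_i-\ve_{i+1}$ and
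$a_{ii'}=(\alpha_i,\alpha_{i'})$ for $1\le i,i'<n$. The parity $[i]$ of the node
$i$ is given by $(-1)^{[i]}=s_is_{i+1}$. The case of \cite{Zha98} is $M=N$,
$s_j=(-1)^{j+1}$. We write
\[
[x,y]_a=xy-(-1)^{[x][y]}a\,yx,\qquad [x,y]=[x,y]_1,\qquad
\br{x,y}=[x,y]_{q^{-(\wt x,\wt y)}},
\]
and $\br{x_1,\dots,x_k}=\br{\br{x_1,\dots,x_{k-1}},x_k}$.

Let $U$ be generated by commuting Cartan elements $\ve_j,c,d$ and their
exponentials, by even elements $H^i_r$ $(r\ne0)$, and by the modes of
$X^{\pm,i}(z)=\sum_kX^{\pm,i}_kz^{-k-1}$, of parity $[i]$, where $1\le i<n$. The
element $c$ is central, $X^{\pm,i}_k$ has weight $\pm\alpha_i$ and $d$-degree $k$,
and $H^i_r$ has weight $0$ and $d$-degree $r$. Put $K_i=q^{\alpha_i}$ and
\[
K^{\pm,i}(z)=\sum_kK^{\pm,i}_kz^{-k}
=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H^i_{\pm r}z^{\mp r}\Big).
\]
The remaining relations are \cite{Yam99,Zha98}
\begin{gather}
[H^i_r,H^{i'}_{r'}]=\delta_{r+r',0}\frac{[a_{ii'}r]_q[rc]_q}{r},\quad
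[H^i_r,X^{\pm,i'}_k]=\pm\frac{[a_{ii'}r]_q}{r}q^{\mp|r|c/2}X^{\pm,i'}_{k+r},
\label{HH}\\
[X^{+,i}_k,X^{-,i'}_{k'}]=\frac{\delta_{ii'}}{q-q^{-1}}
\big(q^{c(k-k')/2}K^{+,i}_{k+k'}-q^{-c(k-k')/2}K^{-,i}_{k+k'}\big),\label{EF}\\
[X^{\pm,i}(z),X^{\pm,i'}(w)]=0\qquad(a_{ii'}=0),\label{EE0}\\
(z-q^{\pm a_{ii'}}w)X^{\pm,i}(z)X^{\pm,i'}(w)
=(-1)^{[i][i']}(q^{\pm a_{ii'}}z-w)X^{\pm,i'}(w)X^{\pm,i}(z),\label{EE}\\
\Sym_{z_1,z_2}\br{X^{\pm,i'}(w),X^{\pm,i}(z_1),X^{\pm,i}(z_2)}=0
\qquad([i]=0,\ |i-i'|=1),\label{S3}\\
\Sym_{z_1,z_2}\br{X^{\pm,i-1}(w),X^{\pm,i}(z_1),X^{\pm,i+1}(w'),X^{\pm,i}(z_2)}=0
\qquad([i]=1).\label{S4}
\end{gather}
All modules are weight modules. For $\ell=\infty$, the algebra
$U_q[\widehat{gl(M|N)}]$ is $U$ with one more series of generators (the $H^{2N}_r$
of \cite{Zha98}), which completes the $H^i_r$ to a non-degenerate Heisenberg
algebra of rank $n$.

Let $n\ge3$ and $\theta=\ve_1-\ve_n$. The Chevalley generators are
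$e_i=X^{+,i}_0$, $f_i=X^{-,i}_0$ $(1\le i<n)$, $K_0=q^{c-\theta}$ and
\begin{equation}\label{e0}
e_0=\br{X^{-,1}_1,f_2,\dots,f_{n-1}}\,q^{-\theta},\qquad
f_0=\kappa_0\,q^{\theta}\,\br{X^{+,1}_{-1},e_2,\dots,e_{n-1}} .
\end{equation}
For a suitable signed power $\kappa_0$ of $q$ they satisfy the Drinfeld--Jimbo
relations \cite{Yam99,Zha98}, in particular
\begin{equation}\label{DJ}
[e_i,f_{i'}]=\delta_{ii'}\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad 0\le i,i'<n .
\end{equation}
We need (\ref{DJ}) only on subquotients of the Fock space of section IV. Matrix
elements on that space are analytic in $\ln q$, so the generic case implies all
others.

We record three elementary facts. First, for $1\le l<n$,
\begin{equation}\label{peel}
[\br{y,e_l},f_l]=s_lq^{s_l}\,yK_l^{-1}\qquad\text{if }[y,f_l]=0
\text{ and }(\wt y,\alpha_l)=-s_l .
\end{equation}
Likewise $[\br{y,f_l},e_l]$ is a non-zero multiple of $yK_l$ if $[y,e_l]=0$ and
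$(\wt y,\alpha_l)=s_l$.

Second, $U$ is generated by the Chevalley and Cartan generators, for every $q$.
Indeed (\ref{peel}) extracts $X^{\mp,1}_{\pm1}$ from (\ref{e0}), and (\ref{EF})
then gives $H^1_{\pm1}$. Since $[a_{i,i+1}]_q=\pm1$, relations (\ref{HH}) and
(\ref{EF}) give all generators of the node $2$, and then those of the other nodes.

Third, (\ref{EE}) gives
$\br{X^{+,i}_{-1},e_{i+1}}=\pm\br{X^{+,i+1}_{-1},e_i}$ and
$\br{X^{-,i}_{1},f_{i+1}}=\pm\br{X^{-,i+1}_{1},f_i}$. Since distant nodes
supercommute, the two brackets in (\ref{e0}) are equal up to sign to
\begin{equation}\label{mirror}
\br{X^{-,n-1}_1,f_{n-2},\dots,f_1},\qquad \br{X^{+,n-1}_{-1},e_{n-2},\dots,e_1}.
\end{equation}

\section{Level-Zero Representations}

Let $n\geq3$, and let $V$ have a basis $v_1,\dots,v_n$ with $\wt v_j=\ve_j$. As in
\cite{Kim97}, we take $v_j$ to be odd when $s_j=1$ and even otherwise. On the
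evaluation module $V_z$ we have $c=0$ and, in terms of matrix units,
\begin{equation}
e_i=E_{i,i+1},\quad f_i=s_iE_{i+1,i}\quad(1\le i<n),\qquad
e_0=zE_{n,1},\quad f_0=s_nz^{-1}E_{1,n}.
\end{equation}
Tensor products are formed with the coproduct in which the Cartan elements are
primitive and
\begin{equation}\label{cop}
\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i .
\end{equation}
The dual module $V^*_z$ has a basis $v_j^*$ of weights $-\ve_j$. On it $e_i$ and
$f_i$ act by non-zero constant multiples of the transposed matrices.

\section{Free Boson Realization at Level One}

To each site $j$ attach oscillators with $[b^j_r,b^j_{r'}]=s_jr\delta_{r+r',0}$
and the space $\C[b^j_{-1},b^j_{-2},\dots]\otimes\bigoplus_{k\in\Z}\C e^{k\ve_j}$.
Let $\nu_j$ act on $e^{k\ve_j}$ by $k$. The fields
\[
\Gamma^\pm_j(z;\kappa)=
\no{\exp\Big(\mp\sum_{r\ne0}q^{\kappa|r|}b^j_r\frac{z^{-r}}r\Big)}\,
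e^{\pm\ve_j}z^{\pm s_j\nu_j}
\]
satisfy, with the prefactor expanded in $w/z$,
\begin{equation}\label{ope}
\Gamma^\epsilon_j(z;\kappa)\Gamma^{\epsilon'}_j(w;\kappa')
=(z-q^{\kappa+\kappa'}w)^{\epsilon\epsilon's_j}\,
\no{\Gamma^\epsilon_j(z;\kappa)\Gamma^{\epsilon'}_j(w;\kappa')} .
\end{equation}

At a negative site we tensor this space with the Fock space of fermions
$\xi^j_k,\eta^j_k$ $(k\in\Z)$. Their only non-zero anticommutators are
$\{\xi^j_k,\eta^j_k\}=1$, and the vacuum is killed by $\eta^j_k$ $(k>0)$ and
$\xi^j_k$ $(k\le0)$. The charge $J^j_0$ vanishes on the vacuum, is raised by $\xi$
and is lowered by $\eta$. Choose $\mu_j\in\C$ and put
\[
\chi_j^+(z)=\sum_k[k+\mu_j]_q\,\xi^j_kz^{k-1},\qquad
\chi_j^-(z)=\sum_k\eta^j_kz^{-k-1}.
\]
Then, with $\delta(z)=\sum_{k\in\Z}z^k$,
\begin{align}
\{\chi_j^+(z),\chi_j^-(w)\}&=
\frac{q^{\mu_j}\delta(qz/w)-q^{-\mu_j}\delta(z/qw)}{(q-q^{-1})zw},\label{anti}\\
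\chi_j^+(z)\chi_j^-(w)&=\no{\chi_j^+(z)\chi_j^-(w)}+\frac1{(q-q^{-1})w}
\Big(\frac{q^{\mu_j}}{z-q^{-1}w}-\frac{q^{-\mu_j}}{z-qw}\Big).\label{wick}
\end{align}
At a positive site we set $\mu_j=0$.

Grade the space of a positive site by $\nu_j$ mod $2$, and regard the space of a
negative site as purely even. Let $\tilde\F$ be the $\Z_2$-graded tensor product
of the $n$ spaces. Each site carries four fields:
\[
\begin{array}{c|cccc}
 &A^+_j(z)&A^-_j(z)&B^+_j(z)&B^-_j(z)\\\hline
s_j=1&\Gamma_j^+(z;-1)&\Gamma_j^-(z;0)&\Gamma_j^+(z;1)&\Gamma_j^-(z;0)\\
s_j=-1&\Gamma_j^+(z;0)\chi_j^+(z)&\Gamma_j^-(z;1)\chi_j^-(z)
&\Gamma_j^+(z;0)\chi_j^+(z)&\Gamma_j^-(z;-1)\chi_j^-(z)
\end{array}
\]
Put $h^i_r=q^{-s_i|r|/2}b^i_r-q^{s_{i+1}|r|/2}b^{i+1}_r$. Let $D_j$ be the sum of
$s_j\nu_j^2/2$ and the degree in which $b^j_{-r},\xi^j_k,\eta^j_k$ count
$r,k,-k$. Let $D=\sum_jD_j$.

\begin{Theorem}\label{real}
For every $q$ with $q^2\neq1$, the space $\tilde\F$ is a $U$-module with
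\begin{gather*}
c=1,\qquad d=-D,\qquad \ve_j=s_j(\nu_j+\mu_j),\qquad H^i_r=\frac{[r]_q}{r}h^i_r,\\
X^{+,i}(z)=A^+_i(z)B^-_{i+1}(z),\qquad X^{-,i}(z)=s_iB^+_{i+1}(z)A^-_i(z).
\end{gather*}
\end{Theorem}

\pf The weights and degrees are immediate. The oscillators enter $X^{\pm,i}(z)$
through $\no{\exp(\mp\sum_rq^{\mp|r|/2}h^i_rz^{-r}/r)}$, and
$[h^i_r,h^{i'}_{-r}]=r[a_{ii'}r]_q/[r]_q$, the ratio being read as a Laurent
polynomial in $q$. This gives (\ref{HH}).

Call a field {\it regular} if on each vector the powers of all its variables are
bounded below. The product $\chi^\pm_j(z)\chi_j^\pm(w)$ is regular and
antisymmetric, so it is $z-w$ times a regular symmetric field. By (\ref{ope}),
$A^\pm_j(z)$ therefore supercommutes with $B^\pm_j(w)$. This is (\ref{EF}) for
$i\ne i'$. For $i=i'$, formulae (\ref{ope})--(\ref{wick}) show that
\[
P=(z-q^{-1}w)A^+_i(z)A^-_i(w),\qquad P'=(z-qw)B^-_{i+1}(z)B^+_{i+1}(w)
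\]
are regular, and that
\[
(z-qw)A_i^-(w)A_i^+(z)=-s_iqP,\qquad
(z-q^{-1}w)B_{i+1}^+(w)B_{i+1}^-(z)=-s_{i+1}q^{-1}P'.
\]
Hence $[X^{+,i}(z),X^{-,i}(w)]$ is the difference of the two expansions of
$s_iPP'/((z-qw)(z-q^{-1}w))$. At $z=q^{\pm1}w$ the field
$(z-qw)(z-q^{-1}w)\chi_j^+(z)\chi_j^-(w)$ equals $-q^{\mp\mu_j}$, and so
$s_iPP'=K^{\pm,i}(q^{\pm1/2}w)$. Thus the supercommutator is
\[
\frac{\delta(qw/z)K^{+,i}(q^{1/2}w)-\delta(w/qz)K^{-,i}(q^{-1/2}w)}{(q-q^{-1})zw},
\]
which is (\ref{EF}).

Now fix the sign $\pm$ and put $u=q^{\mp1}$. The product
$X^{\pm,i}(z_1)X^{\pm,i}(z_2)$ consists of the contraction
\begin{equation}\label{xx}
\big((z_1-z_2)(z_1-u^2z_2)\big)^{a_{ii}/2},
\end{equation}
a symmetric normally ordered factor, and one factor $\chi(z_1)\chi(z_2)$ for each
negative site among $i,i+1$. This gives (\ref{EE0}) and (\ref{EE}) for $i=i'$. For
adjacent nodes sharing the site $j$, the bosonic contraction is $(z-uw)^{-s_j}$,
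and $(z-uw)(uz-w)$ annihilates (\ref{anti}). This gives (\ref{EE}). Distant nodes
share no site.

It remains to prove the Serre relations. We work with matrix elements between
monomial vectors. They are analytic in $\ln q$, so we may assume $|u|<1$. A
neighbouring current occurs once in each monomial and shares one site $j$ with
$X^{\pm,i}$. Discard its other factor, and multiply by an odd constant if
necessary to make it even; this accounts for all its parity signs. Put
\[
l_k=w-uz_k,\qquad m_k=uw-z_k\qquad(k=1,2).
\]
Keep $X^{\pm,i}(z_1)$ to the left of $X^{\pm,i}(z_2)$. Let $W_0,W_1,W_2$ be the
contributions of the site $j$ when the neighbour stands first, second or third. We
omit from them the normally ordered bosonic factor and the contraction already
counted in (\ref{xx}).

If $j$ is positive, (\ref{ope}) gives
\begin{equation}\label{Wp}
(W_0,W_1,W_2)=(m_1m_2,\ l_1m_2,\ l_1l_2)\,R_+,\qquad R_+=(l_1l_2m_1m_2)^{-1}.
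\end{equation}
All the expansions converge on $|z_1|=|z_2|=|w|$, and $R_+$ is symmetric in
$z_1,z_2$.

If $j$ is negative, let $x_1,x_2,y$ be the fermionic factors at $j$ of the three
currents. Then $W_0=l_1l_2\,yx_1x_2$, $W_1=-m_1l_2\,x_1yx_2$ and
$W_2=m_1m_2\,x_1x_2y$. By (\ref{anti}) we can write
$\{x_k,y\}=\delta'_k+\delta''_k$ with $l_k\delta_k'=m_k\delta_k''=0$. Therefore
\begin{equation}\label{Wm}
(W_0,W_1,W_2)=(l_1l_2,\ m_1l_2,\ m_1m_2)\,R_-,\qquad
R_-=yx_1x_2-\delta'_1x_2+\delta'_2x_1 .
\end{equation}
The series $R_-$ is antisymmetric in $z_1,z_2$. In its matrix elements each power
of $w$ has a Laurent polynomial in $z_1,z_2$ as coefficient, so the products below
are well defined.

Put $S=l_1l_2+m_1m_2$. Expanding gives
\begin{align*}
C_+&:=S-[2]_q\,l_1m_2=(u^{-1}-u)\,w\,(z_2-u^2z_1),\\
C_-&:=S-[2]_q\,m_1l_2=(u^{-1}-u)\,w\,(z_1-u^2z_2).
\end{align*}
Relation (\ref{S3}) involves $W_0-[2]_qW_1+W_2$, which is $C_+R_+$ or $C_-R_-$.
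Multiply it by (\ref{xx}) and, in the negative case, by the factor
$\chi(z_1)\chi(z_2)$ of the other site. The result is antisymmetric in both cases,
which proves (\ref{S3}).

In (\ref{S4}) one shared site is positive and the other is negative. Use primes
for the negative one. Monomials in which the two currents $X^{\pm,i}$ are adjacent
vanish on symmetrization. The others contribute
\[
(W_0+W_2)W_1'+W_1(W_0'+W_2')-[2]_qW_1W_1'=\frac{SS'-C_+C_-'}{[2]_q}\,R_+R_-' .
\]
Here $SS'-C_+C'_-$ and $R_+$ are symmetric and $R'_-$ is antisymmetric. This proves
(\ref{S4}). \epf

\noindent{\it Remark.} For $s_j=(-1)^{j+1}$ this is the realization of
\cite{Zha98}, with rescaled oscillators and with the cocycle factors supplied by
the graded tensor product. In the notation used there, $e^{c^k(z)}$ is
$z^{-\mu_{2k}}\chi^-_{2k}(z)$ and the $q$-derivative of $e^{-c^k(z)}$ is
$z^{\mu_{2k}}\chi^+_{2k}(z)$, where $\mu_{2k}\equiv-c_0^k$ mod $\Z$. For
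$\ell=\infty$, passing from $U$ to $U_q[\widehat{gl(M|N)}]$ amounts to adjoining
all the $b^j_r$. One may also shift all weights by a multiple of $\sum_js_j\ve_j$.
Neither this shift nor the choice of cocycle affects the submodules.

\medskip
The operator $\sum_j\nu_j$ commutes with $U$, and so does $\nu_j-J^j_0$ for each
negative site. We call their joint eigenspaces, with eigenvalues $m$ and $p_j$, the
{\it Fock modules}. Their weight spaces are finite dimensional. Put
\[
S_j=\{k\in\Z:\ [k+\mu_j]_q\ne0\}.
\]
Either $S_j=\Z$, and we call the site {\it twisted}, or $S_j$ omits one residue
class modulo $\ell$ (one integer if $\ell=\infty$).

For $k\notin S_j$ the operator $\xi^j_k$ does not occur in the currents. So $U$
cannot raise the total charge carried by these modes, and this charge filters each
Fock module. On the associated graded module the $\eta_k^j$ with $k\notin S_j$
disappear as well. Hence the formulae of Theorem \ref{real} still define a
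$U$-module when only the fermions with $k\in S_j$ are kept. We denote its
eigenspaces by
\[
\F=\F_m=\F_m(\mu,p)
\]
and call them {\it reduced Fock modules}. The associated graded module of a Fock
module is a direct sum of reduced ones, with $d$ shifted. The filtration is finite
on each weight space. Therefore every irreducible subquotient of a Fock module is a
subquotient of a reduced one.

\section{Irreducible Modules and Their Characters}

For a negative site let $I_j$ be the set of residue classes modulo $\ell$ contained
in $S_j$. For $\ell=\infty$ this means $I_j=S_j$. Let $J^{j,a}_0$ be the charge
carried by the modes in the class $a\in I_j$. For a positive site let $I_j$ be a
single point, with $J^{j,a}_0=0$. Splitting $\chi^\pm$ into classes gives
\[
X^{\pm,i}(z)=\sum_{a\in I_i,\ a'\in I_{i+1}}X^{\pm,i}_{aa'}(z).
\]

Suppose that $\ell<\infty$, and take representatives $1\le a\le\ell$. At a negative
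site put $\xi^a(x)=\sum_k\xi_{a+\ell k}x^k$ and
$\eta^a(x)=\sum_k\eta_{a+\ell k}x^{-k-1}$. Since $q^\ell=\pm1$,
\begin{equation}\label{split}
\chi_j^+(z)=\sum_{a\in I_j}[a+\mu_j]_q\,z^{a-1}\xi^a(q^\ell z^\ell),\qquad
\chi_j^-(z)=\sum_{a\in I_j}z^{\ell-a-1}\eta^a(z^\ell).
\end{equation}
The boson--fermion correspondence \cite[\S14.10]{Kac90} provides oscillators with
$[J^{j,a}_k,J^{j,a}_{k'}]=k\delta_{k+k',0}$ and a charge shift $e^{Q}$ such that
$\xi^a(x)$ and $\eta^a(x)$ are the fields
$\no{\exp(\mp\sum_{k\ne0}J^{j,a}_kx^{-k}/k)}\,e^{\pm Q}x^{\pm J_0^{j,a}}$. Each
charge eigenspace of the class $a$ is an irreducible Fock space for these
oscillators. For $\ell\mid r$, $r\ne0$, define
\begin{equation}\label{beta}
\beta^{j,a}_r=\begin{cases}q^{(j+1)r}\,b^j_r,&s_j=1,\\
q^{jr}\big(b^j_r+\ell q^rJ^{j,a}_{r/\ell}\big),&s_j=-1.\end{cases}
\end{equation}

Now let $\ell$ be arbitrary and $r\ne0$. Let $\fb_r$ be the span of the $b^j_r$
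and, when $\ell\mid r$, the $J^{j,a}_{r/\ell}$. Let $\cB$ be the Fock space of
$\fb=\bigoplus_r\fb_r$. Then
\[
\F=\cB\otimes\Omega,
\]
where $\Omega$ has a basis of vectors $\omega$ which are distinguished by the
eigenvalues of the $\nu_j$ and $J^{j,a}_0$. Define $\fa=\bigoplus_r\fa_r\subset\fb$
by
\[
\fa_r=\begin{cases}\text{span of the }h^i_r,&\ell\nmid r,\\
\text{span of all differences }\beta^{j,a}_r-\beta^{j',a'}_r,&\ell\mid r.\end{cases}
\]
Substituting (\ref{split}) into the currents, we find
\begin{align}
X^{\pm,i}_{aa'}(z)&=\no{\exp\Big(\mp\sum_{\ell\nmid r}q^{\mp|r|/2}h^i_r
\frac{z^{-r}}r\Big)}\;Z^{\pm}_{aa'}(z),\label{XZ}\\
Z^{\pm}_{aa'}(z)&=\no{\exp\Big(\mp\sum_{\ell\mid r,\ r\neq0}q^{(1\mp1)r/2}g_r
\frac{z^{-r}}r\Big)}\;T^\pm_{aa'}(z),\qquad
g_r=q^{ir}(\beta^{i,a}_r-\beta^{i+1,a'}_r).\label{ZT}
\end{align}
Here $T^\pm_{aa'}(z)$ acts on $\Omega$ only. It moves one unit of charge between
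the classes $(i,a)$ and $(i+1,a')$, and multiplies each basis vector by a monomial
in $z$. For $\ell<\infty$ it kills no basis vector. For $\ell=\infty$ it kills only
those on which the move is forbidden by the exclusion principle.

The following is our main result.

\begin{Theorem}\label{sub}
For every $q$ with $q^2\ne1$, the $U$-submodules of a reduced Fock module
$\F=\cB\otimes\Omega$ are exactly the spaces $W_0\otimes\Omega$, where
$W_0\subset\cB$ is graded by degree and stable under $\fa$.
\end{Theorem}

\pf These spaces are submodules by (\ref{XZ}) and (\ref{ZT}), since $H^i_r=0$ for
$\ell\mid r$. Conversely, let $W$ be a submodule, and let $\cO$ be the algebra of
all operators on $\F$ that preserve $W$. We say that a field lies in $\cO$ if its
coefficients do. The algebra $\cO$ is closed under sums that are finite on each
vector. If it contains a diagonalizable operator, it contains its spectral
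projections. It contains the $\nu_j$, and the $h^i_r$ with $\ell\nmid r$.
Multiplying $X^{\pm,i}(z)$ on the left and right by the inverses of the two halves
of the exponential in (\ref{XZ}), we obtain
\[
\sum_{a,a'}Z^{\pm}_{aa'}(z)\in\cO .
\]

Call a site $j$ {\it resolved} if $J^{j,a}_0\in\cO$ for all $a\in I_j$. We claim
that if one of the sites $i,i+1$ is resolved, then so is the other, and all the
$g_r$ and $T^\pm_{aa'}(z)$ of the node $i$ lie in $\cO$.

We first separate the summands. The class at the resolved site is detected by the
change in its charges $J_0^{j,a}$. On a joint eigenspace of the $\nu_j$, the field
$Z^\pm_{aa'}(z)$ contains only powers $z^k$ with
\[
k\equiv\pm(a-a')+\text{const}\pmod\ell,
\]
where the class of a positive site is omitted. So the class at the other site is
detected by the power of $z$. Hence each $Z^\pm_{aa'}(z)$ lies in $\cO$.

Let $\ell=\infty$. Then $Z^\pm_{aa'}=T^\pm_{aa'}$, so $\cO$ contains
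$e^{\ve_i}e^{-\ve_{i+1}}\xi^i_a\eta^{i+1}_{a'}$ and
$e^{\ve_{i+1}}e^{-\ve_i}\eta^i_a\xi^{i+1}_{a'}$, with no fermion at a positive
site. Put $\pi=\xi^i_a\eta^i_a$ and $\pi'=\xi^{i+1}_{a'}\eta^{i+1}_{a'}$. These
differ from $J^{i,a}_0$ and $J_0^{i+1,a'}$ by constants. Up to sign, the two
products of our operators are $\pi(1-\pi')$ and $(1-\pi)\pi'$, again with the
factor of a positive site omitted. So $\pi-\pi'\in\cO$ if both sites are negative.
If only one is negative, its projection lies in $\cO$. This proves the claim.

Let $\ell<\infty$. Divide $Z^+_{aa'}(z)Z^-_{aa'}(qw)$ by its bosonic contraction,
which is an invertible power series in $w/z$, and by a fixed monomial in $z,w$.
Since $q^{2r}=1$ for $\ell\mid r$, the result is the regular field
\[
Y(z,w)=\no{\exp\Big(-\sum_{\ell\mid r,\ r\neq0}g_r\frac{z^{-r}-w^{-r}}r\Big)}\,
(z/w)^{\gamma}\,Y_0\in\cO .
\]
Here $\gamma=s_i\nu_i-s_{i+1}\nu_{i+1}+\ell(J^{i,a}_0-J^{i+1,a'}_0)$, and $Y_0$ is
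an invertible diagonal operator on $\Omega$. Setting $w=z$ shows that
$Y_0\in\cO$, and hence $Y_0^{-1}\in\cO$. Applying $z\partial_z$ before setting
$w=z$ gives $\gamma+\sum_rg_rz^{-r}\in\cO$. Thus all $g_r$ lie in $\cO$, and the
second site is resolved. Removing the exponential from (\ref{ZT}) gives
$T^\pm_{aa'}(z)\in\cO$. This proves the claim.

A positive site is resolved, and one exists because $M\ge1$. So all sites are
resolved and $\fa\subset\cO$. It follows that
$W=\bigoplus_\omega W_\omega\otimes\omega$, with each $W_\omega\subset\cB$ graded
and $\fa$-stable. Moreover $W_\omega=W_{\omega'}$ whenever $\omega$ and $\omega'$
are related by one of the moves $T^\pm_{aa'}$.

These moves connect all basis vectors. For $\ell<\infty$ this is clear, since they
are never forbidden. For $\ell=\infty$, a positive site can give or absorb any
charge, and every negative site has infinitely many empty modes through which a
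unit of charge can pass. So we can fill or empty any one mode at the expense of a
positive site, and we can transfer charge between positive sites. Hence $W_\omega$
is independent of $\omega$. \epf

Let $\fr\subset\fa$ consist of the elements that commute with $\fa$. Let $\fa_-$
and $\fr_-$ be the parts with $r<0$. Identify the symmetric algebra $S(\fa_-)$ with
a subspace of $\cB$, and define
\begin{equation}\label{L}
L=L_m=L_m(\mu,p)=\big(S(\fa_-)/\fr_-S(\fa_-)\big)\otimes\Omega .
\end{equation}
Note that $\fr$ acts as zero on $L$.

\begin{Corollary}\label{irr}
{\rm(i)} $L$ is an irreducible $U$-module. Every irreducible subquotient of $\F$ is
isomorphic to $L$, up to a shift of $d$.

{\rm(ii)} $\F$ is completely reducible over $U$ if and only if $\fr=0$.

{\rm(iii)} $\F$ is irreducible under $U$ together with all the $b^j_r$. In
particular, for $\ell=\infty$ it is an irreducible $U_q[\widehat{gl(M|N)}]$-module.
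\end{Corollary}

\pf By Theorem \ref{sub} these are statements about the graded $\fa$-module $\cB$.
An irreducible subquotient has a vector of lowest degree, so it is the unique
irreducible graded quotient $S(\fa_-/\fr_-)$ of $S(\fa_-)$. This gives (i). If
$\fr=0$, then $\cB$ is the tensor product of the Fock spaces of $\fa$ and of its
commutant. If $\fr\neq0$, then $\fr_-$ acts non-trivially on $\cB$ but trivially on
every irreducible subquotient. This gives (ii). Finally, since a positive site
exists, $\fa$ and the $b^j_r$ span $\fb$, which gives (iii). \epf

\noindent{\it Remark.} Let $\ell=\infty$. At a site with $\mu_j\in\Z$ the one
deleted operator $\eta^j_{-\mu_j}$ is the zero mode $\eta_0$ of
\cite{Yan99a,Yan99b}. So (iii) proves the irreducibility conjecture for
$U_q[\widehat{gl(1|1)}]$ in \cite{Yan99a}. For any $N$, it shows that a Fock module
of $U_q[\widehat{gl(N|N)}]$ with $k$ untwisted negative sites has length $2^k$.
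Conjecture 1 of \cite{Yan99b} asserts that the $U_q[\widehat{gl(2|2)}]$-modules
$\F_{(\alpha;\beta)}$, $\alpha\notin\Z$, are irreducible. On these modules $c^2_0$
is an integer, so they have length two. The conjecture becomes true when
$\F_{(\alpha;\beta)}$ is replaced by the kernel of $\eta^2_0$.

\medskip
Next we determine $\fr$. Let $\tau$ be the number of twisted sites, and put
$\rho_r=\dim\fb_r-\dim(\fa_r/\fr_r)$.

\begin{Lemma}\label{rad}
{\rm(i)} If $\ell\nmid r$ and $r$ is not degenerate, then $\fr_r=0$ and $\rho_r=1$.

{\rm(ii)} If $r$ is degenerate, then $\rho_r=2$, and $\fr_r$ is spanned by an
element $\sum_ic_ih^i_r$ with $c_1c_{n-1}\ne0$.

{\rm(iii)} If $\ell\mid r$, then $\rho_r=N+\max(1,\tau)$, and $\fr_{-r}$ commutes
with every $\beta^{j,a}_r$.
\end{Lemma}

\pf Identify $\fb_r$ with $\fb_{-r}$ by reversing mode numbers, and use the
symmetric form $[x_r,y_{-r}]/r$. We may take $r>0$.

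Let $\ell\nmid r$ and $\sigma_j=s_1+\dots+s_j$. Then $\fa_r$ is the hyperplane
orthogonal to $\zeta=\sum_js_jq^{-r(\sigma_{j-1}+\sigma_j)/2}b^j_r$. The norm of
$\zeta$ telescopes:
\[
(q^r-q^{-r})(\zeta,\zeta)=\sum_j\big(q^{-2r\sigma_{j-1}}-q^{-2r\sigma_j}\big)
=1-q^{-2r(M-N)} .
\]
So $\fr_r=\C\zeta$ if $r$ is degenerate, and $\fr_r=0$ otherwise. Both $b^1_r$ and
$b^n_r$ occur in $\zeta$, which gives $c_1c_{n-1}\neq0$.

Let $\ell\mid r$. The $\beta^{j,a}_r$ form a basis of a subspace $\fb'$ of
codimension $N$ in $\fb_r$, and $\fa_r\subset\fb'$ is the hyperplane where the
coordinates sum to zero. The Gram matrix has a block $1$ for each positive site and
a block $(\ell\delta_{aa'}-1)_{a,a'\in I_j}$ for each negative site. A block of
size $\ell-1$ is invertible and has row sums $1$. A block of size $\ell$ has a
one-dimensional kernel, spanned by $\sum_a\beta^{j,a}_r$, which is not in $\fa_r$.

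If $\tau=0$, the normal to $\fa_r$ in $\fb'$ is $\sum_{j,a}\beta_r^{j,a}$. Its norm
is $M+(\ell-1)N\ne0$, so $\fr_r=0$ and $\rho_r=N+1$. If $\tau\ge1$, then $\fa_r$
and the radical of $\fb'$ together span $\fb'$. So the form has rank
$\dim\fb'-\tau$ on $\fa_r$, and $\fr_r$ lies in the radical of $\fb'$. \epf

Write $\ch W=\operatorname{tr}_W(t^D\prod_jx_j^{\nu_j})$ and
$E(t)=\prod_{r\ge1}(1-t^r)$. Let $\{\cdots\}_m$ denote the part of total degree $m$
in $x_1,\dots,x_n$. For a positive site put $G_j(y)=\sum_{\nu\in\Z}y^\nu
t^{\nu^2/2}$. For a negative site put
\[
G_j(y)=\sum_{\nu\in\Z}y^\nu t^{-\nu^2/2}\;\operatorname{Coeff}_{x^{\nu-p_j}}
\prod_{k\in S_j,\,k>0}(1+xt^k)\prod_{k\in S_j,\,k\le0}(1+x^{-1}t^{-k}).
\]

\begin{Theorem}\label{char}
With $\rho_r$ as in Lemma \ref{rad},
\begin{equation}\label{ch1}
\ch L_m(\mu,p)=E(t)^{-n}\prod_{r\ge1}(1-t^r)^{\rho_r}\,
\Big\{\prod_{j=1}^nG_j(x_j)\Big\}_m .
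\end{equation}
For $\mu=p=0$ this becomes
\begin{equation}\label{ch2}
\ch L_m=E(t)\prod_{\substack{r\ge1\\ r\ \mathrm{degenerate}}}(1-t^r)\;
\Big\{\prod_{j=1}^n\prod_{k\ge1}P_j(x_jt^{k-1/2})\,P_j(x_j^{-1}t^{k-1/2})\Big\}_m,
\end{equation}
where $P_j(y)=1+y$ if $s_j=1$, and $P_j(y)=\sum_{0\le k<\ell}y^k$ if $s_j=-1$.
\end{Theorem}

\pf By construction $\ch\F=E(t)^{-n}\{\prod_jG_j(x_j)\}_m$. Passing from $\F$ to
$L$ removes $\rho_r$ polynomial generators of degree $r$, which gives (\ref{ch1}).
For (\ref{ch2}) we use Jacobi's triple product at the positive sites. At a negative
site we need
\begin{equation}\label{BG}
G_j(t^{1/2}y)=\frac{E(t)}{E(t^\ell)}\,\Pi(y),\qquad
\Pi(y)=\prod_{k\ge1}P_j(yt^k)P_j(y^{-1}t^{k-1}).
\end{equation}
This is a form of an identity of Berkovich and Garvan \cite{Ber07}, and we include
a proof. The case $\ell=\infty$, with $E(t^\infty)=1$, is the coefficientwise limit
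of the others. So let $\ell<\infty$ and $0<|t|<1$.

For $\mathbf k=(k_0,\dots,k_{\ell-1})\in\Z^\ell$ put $f=\sum_ak_a$ and
$\mathcal Q(\mathbf k)=\sum_a\big(ak_a+\ell\binom{k_a}2\big)-\binom f2$. The triple
product in the classes $a=1,\dots,\ell-1$ gives
\[
E(t^\ell)^{\ell-1}G_j(t^{1/2}y)=\Theta(y):=\sum_{k_0=0}y^ft^{\mathcal Q(\mathbf k)} .
\]
Adding $1$ to $k_1,\dots,k_{\ell-1}$ shows that
$\Theta(y)=(ty)^{\ell-1}\Theta(ty)$, and $\Pi$ satisfies the same equation.

The function $\mathcal Q$ is invariant under adding $(1,\dots,1)$. It is also
invariant under $\mathbf k\mapsto(k_{\ell-1}+1,k_0,\dots,k_{\ell-2})$, which raises
$f$ by $1$. Hence all residues of $f$ modulo $\ell$ contribute equally to
$\Theta(1)$. It follows that $\Theta$ vanishes at the $\ell$-th roots of unity
other than $1$, and that
\[
\Theta(1)=\ell\sum_{\mathbf k\in\Z^\ell,\ f=0}t^{\mathcal Q(\mathbf k)}
=\ell\,E(t^\ell)^\ell/E(t).
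\]
For the last equality, compute the constant term of
$\prod_{k\ge0}(1+xt^k)(1+x^{-1}t^{k+1})$ once directly and once class by class.

So $\Theta$ vanishes at all zeros of $\Pi$, and these are simple. The quotient
$\Theta/\Pi$ is holomorphic on $\C^\times$ and invariant under $y\mapsto ty$, hence
constant. Since $\Pi(1)=\ell E(t^\ell)^2/E(t)^2$, we obtain (\ref{BG}). \epf

We finally identify highest weight modules among the $L$. For $n\geq3$ let
$V(\lambda)$ be the irreducible highest weight module of the Chevalley generators,
with the eigenvalue of $d$ ignored. Let $\Lambda_0$ be the level-one weight with
zero classical part.

\begin{Proposition}\label{hw}
Let $n\ge3$ and $\lambda=\Lambda_0+\sum_{j<k}s_j\ve_j+a\ve_k$, where $a\in\C$ if
$s_k=-1$ and $a\in\{0,1\}$ if $s_k=1$. Let $\lambda_j$ be the coefficient of
$\ve_j$ in $\lambda$. Then $V(\lambda)\cong L_m(\mu,0)$, where $\mu_j=\lambda_j$ at
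the negative sites and $m=\sum_{s_j=1}\lambda_j$. Moreover every $L_m(0,0)$ is a
highest weight module, and $L_0(0,0)\cong V(\Lambda_0)$.
\end{Proposition}

\pf Fermions of charge $\nu$ have degree at least $\nu(\nu+1)/2$. So for $p=0$ each
operator $D_j-\nu_j/2$ has non-negative eigenvalues, and their sum is $D-m/2$. Let
$v$ be the vacuum vector with $\nu_j=\lambda_j$ at the positive sites and $\nu_j=0$
at the negative ones. It has weight $\lambda$, and $(D-m/2)v=0$. Since $e_0$ lowers
$D$, we have $e_0v=0$.

If $e_iv\neq0$ with $i\ge1$, then every $D_j-\nu_j/2$ vanishes on $e_iv$. For $i<k$
this fails at the site $i$: either $\nu_i=2$ at a positive site, or the deleted
mode $\xi^i_1$ is needed. For $i\ge k$ it fails at the site $i+1$: either
$\nu_{i+1}=-1$ at a positive site, or the deleted mode $\eta^{i+1}_0$ is needed. So
$v$ is a highest weight vector, and its image in $L$ is non-zero. Lastly, by
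(\ref{ch2}) the operator $D$ is bounded below on $L_m(0,0)$ and has finite
dimensional eigenspaces. So this module has a highest weight vector. \epf

For $\ell=\infty$ the expression in braces in (\ref{ch2}) is the Kac--Wakimoto
character \cite{Kac01}. For $M=N$ the factor in front of it is
$E(t)^2/E(t^\ell)$.

\section{Existence of Level-One Vertex Operators}

Let $n\ge3$. For level-one modules $W,W'$ we consider formal series in $z$ of even
maps
\begin{align*}
\Phi(z)&=\textstyle\sum_j\phi_j\otimes v_j:\ W\to W'\otimes V_z,&
\Phi^*(z)&=\textstyle\sum_j\phi^*_j\otimes v^*_j:\ W\to W'\otimes V^*_z,\\
\Psi(z)&=\textstyle\sum_jv_j\otimes\psi_j:\ W\to V_z\otimes W',&
\Psi^*(z)&=\textstyle\sum_jv^*_j\otimes\psi^*_j:\ W\to V^*_z\otimes W'.
\end{align*}
Such a series $\Xi(z)$ is a {\it vertex operator} if $\Xi(z)x=\Delta(x)\Xi(z)$ for
$x=\ve_j$ and for $x=e_i,f_i$, $0\le i<n$. As in \cite{Zha98}, no coproduct for the
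additional Heisenberg series of $U_q[\widehat{gl(M|N)}]$ is used.

\begin{Theorem}\label{vo}
{\rm(i)} For all $q,\mu,p,m$ there are non-zero vertex operators $\Phi,\Psi$ from
$\F_m$ to $\F_{m-1}$, and $\Phi^*,\Psi^*$ from $\F_m$ to $\F_{m+1}$. Up to constant
rescalings of $z$, they are determined by
\[
\phi_n=A^-_n(z),\qquad \phi^*_1=B^+_1(z),\qquad \psi_1=B^-_1(z),\qquad
\psi^*_n=A^+_n(z).
\]

{\rm(ii)} Suppose that $\ell<\infty$ and $\gcd(\ell,M-N)=1$, or that $\ell=\infty$
and $M\ne N$. Then there are non-zero vertex operators $\Phi,\Psi$ from $L_m$ to
$L_{m-1}$, and $\Phi^*,\Psi^*$ from $L_m$ to $L_{m+1}$.

{\rm(iii)} In all other cases, and in particular whenever $M=N$, every vertex
operator between any two modules $L_m(\mu,p)$ and $L_{m'}(\mu',p')$ is zero.
\end{Theorem}

\pf We give the argument for $\Psi$. For $\Phi^*$ one interchanges $e_i$ with $f_i$
and $X^{+,i}_k$ with $X^{-,i}_{-k}$. For $\Psi^*$ and $\Phi$ one numbers the sites
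from the other end in these two arguments, using (\ref{mirror}) in place of
(\ref{e0}). The values of the non-zero constants play no role.

Put $s=s_1$, and read site indices modulo $n$. By (\ref{cop}), the intertwining
conditions say that $\wt\psi_j=-\ve_j$ and, for $0\le l<n$,
\begin{equation}\label{int}
\br{\psi_j,e_l}=\delta_{j,l}\,z^{\delta_{l,0}}\psi_{l+1},\qquad
[\psi_j,f_l]=\delta_{j,l+1}\,s_lz^{-\delta_{l,0}}K_l^{-1}\psi_l .
\end{equation}
In particular $\psi_j=\br{\psi_1,e_1,\dots,e_{j-1}}$. We also note two consequences
of (\ref{e0}) for any $\psi_1$ of weight $-\ve_1$. First,
\begin{equation}\label{ie0}
\br{\psi_1,e_0}=0\iff[\psi_1,\br{X^{-,1}_1,f_2,\dots,f_{n-1}}]=0 .
\end{equation}
Second, if $\psi_1$ supercommutes with $e_2,\dots,e_{n-1}$, then
\begin{equation}\label{if0}
[\psi_1,f_0]=\kappa_0q^{s+1}K_0^{-1}
\br{[\psi_1,X^{+,1}_{-1}]_{q^{-s}},e_2,\dots,e_{n-1}} .
\end{equation}

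(i) Put $\psi_1=B^-_1(z)$ and $\psi_j=\br{\psi_1,e_1,\dots,e_{j-1}}$. Apply Theorem
\ref{real} with an extra site placed before the first, and cancel the factor that
belongs to it. This shows that $\psi_1$ obeys the relations of a current $X^+$ at
an extra node adjacent to the node $1$. Thus $\psi_1$ supercommutes with all
$X^{-,i}(w)$, and with $X^{+,i}(w)$ for $i\ge2$. Relation (\ref{EE}) gives
\begin{equation}\label{quad}
[\psi_1,X^{+,1}_{-1}]_{q^{-s}}=q^{-s}z^{-1}[\psi_1,e_1]_{q^s}.
\end{equation}
Let $y=e_{l-1}$ if $l\ge2$, and $y=\psi_1$ if $l=1$. Then
\begin{equation}\label{ser}
\br{y,e_l,e_l}=0,\qquad \br{y,e_l,e_{l+1},e_l}=0,
\end{equation}
the second for $l\le n-2$. For odd $e_l$ these follow from $e_l^2=0$ and
(\ref{S4}). For even $e_l$ the first is (\ref{S3}). The second follows from
(\ref{S3}) when $[2]_q\ne0$, and for $[2]_q=0$ by continuity on $\tilde\F$.

Distant nodes supercommute, and $\br{x,y,y'}=\br{x,\br{y,y'}}$ whenever
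$\br{x,y'}=0$. So (\ref{ser}) gives $\br{\psi_j,e_l}=0$ for $j=l+1$ and $j=l+2$,
and hence for all $j\ne l$. Therefore $\Psi$ intertwines $e_1,\dots,e_{n-1}$.

For the other generators consider the defect
$\mathcal D(x)=\Psi x-\Delta(x)\Psi=\sum_jv_j\otimes\mathcal D_j(x)$. Let $x,y$ be
Chevalley generators, one of type $e$ and one of type $f$, and suppose that
$\mathcal D(y)=0$. By (\ref{DJ}),
\[
\mathcal D(x)y-(-1)^{[x][y]}\Delta(y)\mathcal D(x)=\mathcal D([x,y])=0 .
\]
Hence, if $\mathcal D_j(x)=0$ and $yv_{j'}$ is a non-zero multiple of $v_j$, then
$\mathcal D_{j'}(x)=0$.

Taking $y=e_1,\dots,e_{n-1}$, we see that $\mathcal D(f_l)=0$ as soon as
$\mathcal D_1(f_l)=0$. For $l\ge1$ we have $\mathcal D_1(f_l)=[\psi_1,f_l]=0$. For
$l=0$, (\ref{if0}) and (\ref{quad}) give
$[\psi_1,f_0]=\kappa_0qz^{-1}K_0^{-1}\psi_n$. This is the condition
$\mathcal D_1(f_0)=0$ when the evaluation parameter is $s_nz/(\kappa_0q)$. So all
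the $f_l$ are intertwined. They permute the lines $\C v_j$ cyclically, and
$\mathcal D_1(e_0)=0$ by (\ref{ie0}). Hence $\mathcal D(e_0)=0$.

(ii) Here there are no degenerate integers. Split $B^-_1(z)$ according to the
classes $a\in I_1$. In the $a$-th summand, the coefficient of $z^{-r}$ in the
exponent is a multiple of $b^1_r$ if $\ell\nmid r$, and of $\beta_r^{1,a}$ if
$\ell\mid r$. The multiple does not depend on $a$. By Lemma \ref{rad} this element
commutes with $\fr_{-r}$. So it is the sum of an element of $\fa_r$ and an element
$y_r\in\fb_r$ that commutes with $\fa$. Since
$\beta^{1,a}_r-\beta^{1,a'}_r\in\fa_r$, we can choose $y_r$ independent of $a$. The
$y_r$ commute with all the currents, so
\[
\exp\Big(-\sum_{r<0}y_rz^{-r}\Big)\,\Psi(z)\,\exp\Big(-\sum_{r>0}y_rz^{-r}\Big)
\]
is again a vertex operator. Its components involve only $\fa$ and operators on
$\Omega$, so it passes to the modules (\ref{L}). Its first component has a non-zero
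matrix element between vectors $1\otimes\omega$ and $1\otimes\omega'$. So the
induced operator is non-zero.

(iii) Let $\Psi$ be any vertex operator between two of the modules $L$. Write
$\psi=\psi_1$, and let $\cC$ be the subalgebra of $U$ that supercommutes with
$\psi$. By (\ref{int}), $\cC$ contains $f_i$ for $i\ge1$, and $e_i,K_i^{\pm1}$ for
$i\ge2$. By (\ref{ie0}) and the $f$-version of (\ref{peel}), it contains
$X^{-,1}_1$. Compare (\ref{if0}) with (\ref{int}), and remove $e_{n-1},\dots,e_2$
by (\ref{peel}). We obtain
\begin{equation}\label{star}
[\psi,X^{+,1}_{-1}]_{q^{-s}}=\kappa z^{-1}[\psi,X^{+,1}_0]_{q^s},\qquad\kappa\ne0 .
\end{equation}

Take the supercommutator of (\ref{star}) with an element $X^{-,1}_k$ that lies in
$\cC$. Use (\ref{EF}) and $[\psi,K_1]_{q^s}=[\psi,K_1^{-1}]_{q^{-s}}=0$. For $k=0$
we find that $[H^1_{-1},\psi]$ is a multiple of $z^{-1}\psi$. For $k\ge1$ we find
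\begin{equation}\label{rec}
[\psi,K^{+,1}_k]_{q^s}=x\,[\psi,K^{+,1}_{k-1}]_{q^{-s}},\qquad x=q^{-1/2}z/\kappa .
\end{equation}
The case $k=1$ shows that $[H^1_1,\psi]$ is a multiple of $z\psi$.

Consequently $\cC$ is stable under commutators with $H^1_{\pm1}$. It therefore
contains all $X^{\pm,2}_k$, and so all $H^2_r$. Continuing in this way, it contains
all $X^{-,1}_k$, and all $X^{\pm,i}_k$ and $H^i_r$ with $i\ge2$. Thus (\ref{rec})
holds for every $k\geq1$, that is,
\[
(1-x/w)\,\psi K^{+,1}(w)=(q^s-q^{-s}x/w)\,K^{+,1}(w)\psi .
\]
Taking logarithms gives, for $r>0$,
\[
[H^i_r,\psi]=-\delta_{i,1}\,s\,q^{-sr}\frac{[r]_q}r\,x^r\psi .
\]

Now choose a degenerate $r>0$. By Lemma \ref{rad}(ii), some combination
$\sum_ic_iH^i_r$ with $c_1\ne0$ acts as zero on both modules. Since $[r]_q\ne0$, it
follows that $\psi=0$. Hence $\Psi=0$. \epf

In the setting of \cite{Zha98}, with $N\ge2$ and $q$ not a root of unity, part (i)
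and Corollary \ref{irr}(iii) show that the four vertex operators exist between the
irreducible $U_q[\widehat{gl(N|N)}]$-modules $\F_m$. Part (iii) shows that the
generators $H^{2N}_r$ are indispensable for this: on the irreducible constituents
for the Chevalley generators alone, all four vertex operators vanish.

\end{document}
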